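\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qeda}{\hfill$\square$\medskip}

\title{\bf A short proof of the Liouville theorem for elliptic equations with a source term $u^p|\nabla u|^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give a short pointwise proof of the Liouville theorem of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron for positive solutions of $-\Delta u=u^p|\nabla u|^q$ in $\R^N$. The proof uses Bochner's formula, the signs of the three coefficients of a trinomial, and one application of the maximum principle. It yields a universal bound on $|\nabla\ln u|$ when $1\le q<2$, and when $0\le q<1$ and $(N-2)p+(N-1)q<N+\frac{2-q}{1-q}$. This is the optimal range, which Wu, Yan and Zhu recently reached for $q>0$ by a longer construction. The theorem of Gidas and Spruck is included.}\smallskip

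\noindent{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J62, 35B53, 35B45.}\\
{\it\footnotesize Key words}. {\scriptsize elliptic equations; Bernstein method; gradient estimates; Liouville theorems.}

\tableofcontents

\section{Introduction}

This note is concerned with positive $C^2$ solutions of
\begin{equation}\label{eq}
-\Delta u=u^p|\nabla u|^q
\end{equation}
in a ball $B_R\subset\R^N$ or in the whole space. Here $N\ge2$, $p\in\R$, $0\le q<2$, and $|\nabla u|^0=1$. When $p+q\neq1$, the rescalings $u\mapsto s^{\frac{2-q}{p+q-1}}u(s\,\cdot)$ preserve the equation, and they leave the quantity
\[
t=u^{p+1}|\nabla u|^{q-2}
\]
unchanged at corresponding points. We work in the range
\begin{equation}\label{H}
1\le q<2,\qquad\text{or}\qquad 0\le q<1\ \text{ and }\ (N-2)p+(N-1)q<N+\frac{2-q}{1-q}.
\end{equation}
Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron showed in \cite[Th.~D]{BGV} that \eqref{eq} has non-constant positive radial solutions in $\R^N$ whenever \eqref{H} fails. So the range cannot be enlarged in the following estimate, from which the Liouville theorems below are deduced.\medskip

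\noindent{\bf Theorem A }{\it Assume \eqref{H}. There is $C=C(N,p,q)$ such that every positive solution of \eqref{eq} in $B_R$ satisfies
\begin{equation}\label{est}
|\nabla u(0)|\le \frac CR\,u(0).
\end{equation}}

\noindent{\bf Corollary A-1 }{\it If \eqref{H} holds, every positive solution of \eqref{eq} in $\R^N$ is constant.}\medskip

For $q=0$ no positive constant is a solution, and this is the nonexistence theorem of Gidas and Spruck \cite{GS}. A few more lines give the estimate of \cite[Th.~B]{BGV}, which was proved there in a smaller region.\medskip

\noindent{\bf Theorem B }{\it Assume \eqref{H} and $p+q>1$. There are $\alpha,C>0$, depending only on $N,p,q$, such that every positive solution of \eqref{eq} in $B_R$ satisfies
\begin{equation}\label{estB}
|\nabla u^\alpha(0)|\le CR^{-1-\alpha\frac{2-q}{p+q-1}}.
\end{equation}}

Our goal is the main Liouville theorem of \cite{BGV}. It was obtained there from weighted integral estimates and a long algebraic study of their parameters. We state it under its original letter.\medskip

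\noindent{\bf Theorem C }{\it Let $p\ge0$, $0\le q<2$ and
\[
G(p,q)=\big((N-1)^2q+N-2\big)p^2+\big(N(N-1)q^2-(N^2+N-1)q-N-2\big)p-Nq^2 .
\]
If $G(p,q)<0$, every positive solution of \eqref{eq} in $\R^N$ is constant.}\medskip

Theorem C has been extended several times. Ma and Wu \cite{MW} refined the integral method and reached \eqref{H} for $q\le\frac1{N-1}$. Lu, who had given a pointwise proof of the Gidas--Spruck theorem in \cite{Lu1}, reached \eqref{H} for $q\le1-\frac1{\sqrt{N-1}}$ and for $q\ge\frac53$ in \cite{Lu2}. He also showed there that local gradient estimates hold whenever the Liouville property does. Finally Wu, Yan and Zhu \cite{WYZ} proved Corollary A-1 for $q>0$, together with its quasilinear version. We therefore claim no new range of exponents. Our contribution is the proof.

The closest argument is that of \cite{WYZ}. There the maximum principle is applied to a function of the form $u^{-\gamma}|\nabla\ln u|^{2-q}e^{\Phi(t)}$, which reduces the problem to a differential inequality for $\Phi$. Steps 1 and 3 of our proof follow this scheme. The main work in \cite{WYZ} is to solve that inequality. The authors start from $\Phi=\ln(1+dt)$, deform it within a two-parameter family, and prove by a compactness argument that the deformation is admissible. They then truncate it for large $t$ and perturb $\gamma$. A lower bound for superharmonic functions at infinity is used to remove the weight $u^{-\gamma}$.

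Our Step 2 replaces this construction. We take as unknown the ratio $\beta(t)$ of $\nabla\ln|\nabla\ln u|$ to $-\nabla\ln u$ at the critical points of the auxiliary function. The inequality is then polynomial in $\beta$ and $\beta'$, and the starting point of \cite{WYZ} becomes an {\it affine} function $\beta_0$. Near $t=0$ and $t=\infty$ the inequality holds for every multiple $\theta\beta_0$ with $0\le\theta\le1$. It is thus enough to multiply $\beta_0$ by one slowly varying cut-off. The resulting auxiliary function is comparable to $|\nabla\ln u|$, so no weight and no information at infinity are needed, and the local estimate comes out directly.

The use of $\ln u$ and of Bochner's formula goes back to Cheng and Yau \cite{CY}. Bounding the gradient by a function of the solution, read off from a one-dimensional model, is the idea of Modica \cite{Mo} and Kr\"oger \cite{Kr}. As in \cite{MW}, the explicit radial solutions of \cite{BGV} guide the choice of parameters. The only result used without proof is interior Schauder regularity. The Appendix checks that the regions of \cite{BGV} lie in \eqref{H}.

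\section{Local estimates}

Throughout this section we write
\[
n=N-1,\qquad \lambda=1-\frac1n=\frac{N-2}{N-1},\qquad m=2-q>0,\qquad Q=p+q-1 .
\]
Replacing $R$ by $R'<R$ and letting $R'\to R$ at the end, we may assume that $u$ is a positive solution in a neighbourhood of $\overline B_R$. We may also assume $\nabla u(0)\ne0$. All computations take place in the open set $U=\{x\in B_R:\nabla u(x)\neq0\}$. There the right-hand side of \eqref{eq} is a smooth function of $(u,\nabla u)$, so $u\in C^\infty(U)$.

\subsection{Proof of Theorem A}

\noindent{\it Step 1: An inequality for the logarithmic gradient}. Put
\[
v=-\ln u,\qquad \sigma=|\nabla v|,\qquad \ell=\ln\sigma,\qquad t=u^{p+1}|\nabla u|^{q-2}=e^{-Qv-m\ell}.
\]
Then
\begin{equation}\label{v}
\Delta v=(1+t)\sigma^2,\qquad \nabla t=-t\,(Q\nabla v+m\nabla\ell).
\end{equation}
Define $X$ by $\langle\nabla\ell,\nabla v\rangle=X\sigma^2$. By \eqref{v},
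\[
\langle\nabla t,\nabla v\rangle=-t(Q+mX)\sigma^2,\qquad
\langle\nabla\Delta v,\nabla v\rangle=\big(2(1+t)X-t(Q+mX)\big)\sigma^4 .
\]
At a given point, take an orthonormal basis whose first vector is $\nabla v/\sigma$. Then $\partial_j\sigma=v_{1j}$ and $v_{11}=X\sigma^2$, so
\[
|D^2v|^2-|\nabla\sigma|^2\ge\sum_{j\ge2}v_{jj}^2\ge\frac{(\Delta v-v_{11})^2}{n}=\frac{(1+t-X)^2}{n}\,\sigma^4 .
\]
Bochner's formula $\sigma\Delta\sigma=|D^2v|^2-|\nabla\sigma|^2+\langle\nabla\Delta v,\nabla v\rangle$ now gives
\begin{equation}\label{boch}
\Delta\ell+|\nabla\ell|^2=\frac{\Delta\sigma}{\sigma}\ge\Big(\frac{(1+t-X)^2}{n}+2(1+t)X-t(Q+mX)\Big)\sigma^2 .
\end{equation}

For a smooth function $\beta=\beta(t)$ on $(0,\infty)$, set
\[
K=1+t-\beta,\qquad A=Q+m\beta,\qquad \omega=\nabla\ell-\beta\,\nabla v .
\]
We have
\[
|\nabla\ell|^2=|\omega|^2+\beta(2X-\beta)\sigma^2,\qquad
\dv(\beta\nabla v)=\big(\beta(1+t)-t\beta'(Q+mX)\big)\sigma^2 ,
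\]
so \eqref{boch} becomes
\[
\dv\omega+|\omega|^2\ge\Big(\frac{(1+t-X)^2}{n}+K(2X-\beta)-tK'(Q+mX)\Big)\sigma^2 .
\]
The bracket is a convex function of $X$. At $X=\beta$ its derivative is $2\lambda K-mtK'$, and its value is
\begin{equation}\label{D}
D[\beta]:=\frac{K^2}{n}+K\beta-tK'A=(1+t)K-\lambda K^2-\big(p+1+m(t-K)\big)tK' .
\end{equation}
Moreover $|X-\beta|\,\sigma=|\langle\omega,\nabla v\rangle|/\sigma\le|\omega|$. Hence, if $\beta\in C_c^\infty(0,\infty)$,
\begin{equation}\label{div}
\dv\omega\ge D[\beta]\,\sigma^2-C(1+t)\sigma|\omega|-|\omega|^2,
\end{equation}
where $C$ depends only on $N$, $q$ and the function $\beta$.\medskip

\noindent{\it Step 2: Choice of $\beta$}. We find $\beta\in C_c^\infty(0,\infty)$ and $\delta>0$, depending only on $N,p,q$, such that
\begin{equation}\label{pos}
D[\beta]\ge\delta(1+t)^2\qquad\text{for all }t>0 .
\end{equation}
If $Q\le0$ we take $\beta=0$, since $D[0]=\frac1n(1+t)^2-Qt$. Assume now $Q>0$. In this case we shall also arrange that $A>0$.

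When $K=a+bt$ is affine, \eqref{D} is the trinomial
\begin{equation}\label{T}
T_{a,b}(t)=a(1-\lambda a)+\big(a+(m-2\lambda)ab-pb\big)\,t+b\Big(\frac bn-(1-q)(1-b)\Big)t^2 .
\end{equation}
Since $\frac{2-q}{1-q}=1+\frac1{1-q}$, assumption \eqref{H} allows us to fix $h>0$ with
\begin{equation}\label{h}
(N-2)p+(N-1)q<N+1+h,\qquad (1-q)h<1 .
\end{equation}
We choose
\[
a=\frac{n(p+1)}{nm+h+1},\qquad b=\frac{n}{n+h}.
\]
Since $p+1=Q+m>0$, we have $0<ma<p+1$ and $0<b<1$. The first inequality in \eqref{h} says that $\lambda a<1$. Also $a\,(\frac1b+m-\lambda)=p+1$, so the middle coefficient in \eqref{T} equals $b(1-\lambda a)$. Thus
\[
T_{a,b}(t)=(1-\lambda a)(a+bt)+\frac{b\,\big(1-(1-q)h\big)}{n+h}\,t^2
\]
has three positive coefficients.

Let $\beta_0=1-a+(1-b)t$. For a constant $\theta\in[0,1]$, the function $\theta\beta_0$ corresponds to $K=a_\theta+b_\theta t$, where $a_\theta=1-\theta+\theta a$ and $b_\theta=1-\theta+\theta b$. Write $P_\theta=T_{a_\theta,b_\theta}$. By \eqref{T}, its constant and leading coefficients are products of two factors that are affine in $\theta$. These factors are positive at $\theta=0$ and at $\theta=1$, hence on $[0,1]$. So there are $\delta,C_1>0$ such that, for all $t>0$,
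\begin{equation}\label{P}
P_1(t)\ge2\delta(1+t)^2,\qquad P_\theta(t)\ge2\delta(1+t)^2-C_1t\quad\text{for }0\le\theta\le1 .
\end{equation}

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\varepsilon>0$ define
\[
\theta(t)=\chi(\varepsilon\ln t),\qquad \beta(t)=\theta(t)\,\beta_0(t).
\]
Then $\beta\in C_c^\infty(0,\infty)$ and
\[
A=(1-\theta)Q+\theta\big(p+1-ma+m(1-b)t\big)>0 .
\]
Since $tK'=t(1-\theta\beta_0')-\varepsilon\chi'(\varepsilon\ln t)\beta_0$, we get from \eqref{D}
\[
D[\beta](t)=P_{\theta(t)}(t)+\varepsilon\,\chi'(\varepsilon\ln t)\,A\beta_0\ \ge\ P_{\theta(t)}(t)-C_2\,\varepsilon\,(1+t)^2,
\]
with $C_2$ independent of $\varepsilon$. Wherever $\theta(t)\ne1$ we have $|\ln t|\ge1/\varepsilon$, and so $t\le e^{-1/\varepsilon}(1+t)^2$. Therefore \eqref{P} yields
\[
D[\beta]\ge\big(2\delta-C_1e^{-1/\varepsilon}-C_2\varepsilon\big)(1+t)^2\qquad\text{for all }t>0 .
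\]
We fix $\varepsilon$ so small that \eqref{pos} holds. From now on all constants depend only on $N,p,q$.\medskip

\noindent{\it Step 3: The maximum principle}. If $Q\le0$, let $\psi=0$ and $\mu=1$. If $Q>0$, let
\[
\psi(t)=\int_0^t\frac{\beta(s)}{A(s)}\,\frac{ds}s,\qquad \mu(t)=1-\frac{m\beta(t)}{A(t)}=\frac{Q}{A(t)}>0 .
\]
As $\beta$ has compact support in $(0,\infty)$, the functions $\psi$, $A$, $\mu$, $1/\mu$ and $t\mu'$ are bounded. Put
\[
F=\ell+\psi(t).
\]
By \eqref{v} we have $\nabla t=-t(A\nabla v+m\omega)$, and so $\nabla F=\mu\omega$ in both cases. Using \eqref{div} and \eqref{pos},
\[
\Delta F=\mu\dv\omega-t\mu'\langle A\nabla v+m\omega,\omega\rangle
\ge\delta\mu(1+t)^2\sigma^2-C(1+t)\sigma|\omega|-C|\omega|^2 .
\]
By Young's inequality there are $\kappa,M>0$ such that
\begin{equation}\label{key}
\Delta F\ge\kappa(1+t)^2\sigma^2-M|\nabla F|^2\qquad\text{in }U .
\end{equation}

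Let $\eta=R^2-|x|^2$. Set $W=\eta e^F=\eta\sigma e^{\psi(t)}$ in $U$, and $W=0$ in $\overline B_R\setminus U$. Because $\psi$ is bounded, $W$ is continuous on $\overline B_R$. Since $W(0)>0$, it attains its maximum at some $x_0\in U$. At this point
\[
|\nabla F|=|\nabla\ln\eta|\le\frac{2R}{\eta},\qquad
\Delta F\le-\Delta\ln\eta=\frac{2N}{\eta}+\frac{4|x_0|^2}{\eta^2}\le\frac{(2N+4)R^2}{\eta^2}.
\]
So \eqref{key} gives $(1+t)\sigma\eta\le CR$ at $x_0$. It follows that
\[
R^2\sigma(0)\le CW(0)\le CW(x_0)\le C'R,
\]
which is \eqref{est}.\qeda

\noindent{\it Remark.} The affine choice comes from the explicit solutions of \cite[Th.~D]{BGV}. They exist when $q<1$ and the last inequality in \eqref{H} becomes an equality. Up to scaling they are multiples of $(1+r^{1+h})^{-\frac{N-2}{1+h}}$, with $h=\frac1{1-q}$. For these solutions $1+t-X=\frac1\lambda+\frac n{n+h}\,t$, and the corresponding trinomial \eqref{T} vanishes identically.

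\subsection{Proof of Theorem B}

Here $Q>0$. Fix $\alpha\in(0,Q]$ with $\alpha+2M\alpha^2\le\kappa/2$, and put $F_\alpha=F-\alpha v$ and $\nu=1+m\alpha/Q$. We have $\Delta F_\alpha=\Delta F-\alpha(1+t)\sigma^2$ and $|\nabla F|^2\le2|\nabla F_\alpha|^2+2\alpha^2\sigma^2$. Hence \eqref{key} gives
\[
\Delta F_\alpha\ge\frac\kappa2(1+t)^2\sigma^2-2M|\nabla F_\alpha|^2\qquad\text{in }U.
\]
As in Step 3, the function $W_\alpha=\eta^\nu e^{F_\alpha}=\eta^\nu u^\alpha\sigma e^{\psi(t)}$, extended by zero, attains its maximum at a point of $U$, and $(1+t)\sigma\eta\le CR$ at that point. Since $\alpha/Q\le1\le\nu$,
\[
u^\alpha\sigma=t^{\alpha/Q}\sigma^\nu\le\big((1+t)\sigma\big)^\nu .
\]
Thus $\max W_\alpha\le CR^\nu$. Evaluating at the origin gives $|\nabla u^\alpha(0)|=\alpha u^\alpha(0)\sigma(0)\le CR^{-\nu}$, which is \eqref{estB}.\qeda

\section{Global solutions}

\noindent{\it Proof of Corollary A-1}. Apply Theorem A in the ball of radius $R$ centred at an arbitrary point $x$, and let $R\to\infty$. This gives $\nabla u(x)=0$.\qeda

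\noindent{\it Proof of Theorem C}. By Section \ref{AC}, the inequality $G(p,q)<0$ implies \eqref{H}. So Corollary A-1 applies.\qeda

\section{Appendix}

We compare \eqref{H} with the regions of \cite{BGV}. Only the case $0\le q<1$ needs attention. With $Q=p+q-1$, condition \eqref{H} then reads
\begin{equation}\label{H2}
(N-2)Q<\frac{(2-q)^2}{1-q}=4+\frac{q^2}{1-q}.
\end{equation}

\subsection{The region of Theorem C}\label{AC}

Suppose that \eqref{H2} fails. Then $N\ge3$ and $Q>0$, that is, $p>1-q$. Expanding shows that
\[
G(p,q)=pS-Nq^2,\qquad\text{where}\quad S=\big((N-1)^2q+N-2\big)Q-4-(N-1)q(4-q).
\]
Since $(N-1)^2q+N-2\ge(N-2)(Nq+1)$,
\[
S\ge(Nq+1)\Big(4+\frac{q^2}{1-q}\Big)-4-(N-1)q(4-q)=4q+\frac{(N+q)q^2}{1-q}\ge\frac{Nq^2}{1-q}.
\]
Hence $pS\ge Nq^2$, that is, $G(p,q)\ge0$.\qeda

\subsection{The region of Theorem B in \cite{BGV}}

That theorem assumes $Q>0$ and one of two conditions. The first includes $(N-1)Q<4$, which implies \eqref{H2}. The second is $0\le p<1$ and $(N-1)Q<(1+p)^2/p$. In that case $0<1-q<p<1$. Since $s\mapsto(1+s)^2/s$ decreases on $(0,1]$, we get $(N-1)Q<(2-q)^2/(1-q)$, and \eqref{H2} holds again.\qeda

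\begin{thebibliography}{99}

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, {\it Estimates of solutions of elliptic equations with a source reaction term involving the product of the function and its gradient}, Duke Math. J. {\bf 168} (2019), 1487--1537; arXiv:1711.11489.

\bibitem{CY} S. Y. Cheng, S. T. Yau, {\it Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. {\bf 28} (1975), 333--354.

\bibitem{GS} B. Gidas, J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{Kr} P. Kr\"oger, {\it On the spectral gap for compact manifolds}, J. Differential Geom. {\bf 36} (1992), 315--330.

\bibitem{Lu1} Z. Lu, {\it Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited}, arXiv:2308.14026.

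\bibitem{Lu2} Z. Lu, {\it Global and local properties of solutions of elliptic equations with a nonlinear term involving the product of the function and its gradient}, arXiv:2602.19999.

\bibitem{MW} X.-N. Ma, W. Wu, {\it Liouville theorem for elliptic equations with a source reaction term involving the product of the function and its gradient in $\R^n$}, arXiv:2311.04652.

\bibitem{Mo} L. Modica, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. {\bf 38} (1985), 679--684.

\bibitem{WYZ} T. Wu, J. Yan, H. Zhu, {\it The $m$-Laplace equation with a gradient term I: Liouville theorem in the second subcritical case}, arXiv:2609.30006.

\end{thebibliography}

\end{document}
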